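\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Ricci-flatness from the flatness equation of the Barrett-Crane model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the equation that the Barrett-Crane amplitude imposes at large spins, the vanishing of all deficit angles, at the full nonlinear level. We show that under refinement it expresses Ricci-flatness, and not flatness. On arbitrary regular triangulations of mesh $h$, a smooth metric approached by solutions with relative area error $o(h)$ satisfies the vacuum Einstein equations. Conversely, every Ricci-flat metric is locally approached by configurations whose deficit angles are $O(h^4)$, against the $h^2$ of a curved Regge geometry. We also construct exact solutions, with every deficit angle equal to zero, that converge to curved Kasner metrics. The first two results extend to complex stationary points of models with weakly imposed shape matching. The signature is Euclidean throughout.
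\end{abstract}
\maketitle

\section{Introduction}

To have general relativity as its classical limit, a spinfoam model must pass two tests. The geometries selected by its amplitudes must solve the Einstein equations, and curved solutions must be among the geometries selected.

Mamone and Rovelli \cite{MR} found that the Barrett-Crane model \cite{BC} seems to fail the second test. In their two-vertex amplitudes, the sum over an internal spin is suppressed unless the corresponding deficit angle vanishes. They read this as flatness where Ricci-flatness was wanted, attributed it to a missing constraint among the area fluctuations, and asked whether the newer vertex does better. The vanishing of the deficit angles is the field equation of area Regge calculus, whose solutions need not be metric geometries \cite{BRW,WW,ADH18}. A similar equation appears in the newer models \cite{CF,Bonzom,HK}.

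Several ways around this ``flatness problem'' are known. Curved geometries survive at finite spins if their deficit angles are small \cite{ADH20,ER,HHLQ,Perini}. Regge's equations are recovered if the spin sum is regulated \cite{Han17} or a constraint is added \cite{BDS}. The works closest to ours are those of Dittrich \cite{D21} and of Dittrich and Kogios \cite{DK}. They linearized the area Regge action around flat space on two hypercubic lattices, and found by explicit computation that the non-metric modes are massive and the massless ones are gravitons. The idea that the non-metric modes decouple under refinement is taken from these papers. Han \cite{Han26} has derived a quadratic effective action for the EPRL model, also around flat space, assuming that certain Hessians are invertible. To our knowledge the continuum limit of the area equations has not been obtained beyond linear order (see the outlook of \cite{D26}), and it has been argued that the nonlinear Euclidean theory cannot describe general relativity \cite{Neiman}.

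Here we treat the nonlinear equations, with no added constraint and no expansion around a flat metric. Theorem \ref{necessity} shows that they imply the Einstein equations in the limit, on arbitrary regular triangulations. Theorem \ref{sufficiency} shows that every Ricci-flat metric solves them locally up to an error two orders smaller than the curvature term. Theorem \ref{exact} gives \emph{exact} solutions with a curved limit. Theorem \ref{weak} extends the first two results to weakly imposed shape matching. The one nondegeneracy property of the lattice Hessian that we need is proved by diagonalizing a $50\times50$ matrix by hand.

As in \cite{MR}, the signature is Euclidean, and we keep the nondegenerate term of the vertex asymptotics with the same orientation at all vertices. Our statements concern the stationary points of this part of the amplitude. What remains open is listed in the conclusions.

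\section{Preliminaries}

\subsection{The flatness equation}

At large spins the Barrett-Crane vertex contains two oscillating terms, whose phases are plus and minus the Regge action of a 4-simplex \cite{BW}, besides degenerate contributions \cite{BCE}. Up to signs, the product of equally oriented terms over a triangulation is $e^{iS}$, with
\begin{equation}
S(A)=\sum_t A_t\,\epsilon_t(A),\qquad \epsilon_t(A)=2\pi-\sum_{\sigma\supset t}\theta^\sigma_t(A).
\label{action}
\end{equation}
On boundary triangles $\pi$ replaces $2\pi$. The areas $A_t\propto 2j_t+1$ are independent variables, and the dihedral angle $\theta_t^\sigma$ is computed from the ten areas of the 4-simplex $\sigma$. Two neighboring simplices may therefore assign different shapes to their common tetrahedron.

The Schl\"afli identity $\sum_{t\subset\sigma}A_t\,d\theta_t^\sigma=0$ gives $\partial S/\partial A_t=\epsilon_t$. The stationary points of the spin sum thus obey the \emph{flatness equation}
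\begin{equation}
\epsilon_t(A)=0\qquad\mbox{for all internal } t.
\label{flat}
\end{equation}
(All our deficit angles are small, so the periodicity due to the discreteness of the spins plays no role.) It also follows that the matrix $M_{tt'}=\partial\epsilon_t/\partial A_{t'}$ is symmetric.

We need the variation of a dihedral angle. Let $\lambda_a$ be the barycentric coordinates of a simplex of volume $V$, let $Q_{ab}=\langle d\lambda_a,d\lambda_b\rangle$, and let $t$ be opposite to the edge $ab$. Then $\cos\theta_t=-Q_{ab}/\sqrt{Q_{aa}Q_{bb}}$ and $|d\lambda_a\wedge d\lambda_b|=A_t/12V$. Hence
\begin{equation}
d\theta_t=\frac{12V}{A_t}\left[dQ_{ab}-\frac{Q_{ab}}2\left(\frac{dQ_{aa}}{Q_{aa}}+\frac{dQ_{bb}}{Q_{bb}}\right)\right].
\label{dtheta}
\end{equation}

\subsection{Area configurations near a smooth metric}

Let $g$ be a smooth Riemannian metric on a neighborhood of the closure of a bounded open set $\Omega\subset\mathbb R^4$. Let $\Delta_h$, with $h\to0$, be triangulations by straight simplices that cover $\Omega$. We call the family \emph{regular} if every simplex $\sigma$, measured with $h^{-2}g(x)$ for $x\in\sigma$, lies in a fixed compact set of nondegenerate 4-simplices on which the Jacobian $\partial(\mbox{areas})/\partial(\mbox{lengths})$ is invertible. Each simplex then has a bounded number of neighbors, and there are $O(h^{-4})$ simplices. No periodicity is assumed.

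Give each edge the geodesic distance between its ends. Call $A_t(g)$ and $\epsilon_t(g)$ the areas and deficit angles of this Regge geometry. We consider configurations
\begin{equation}
A_t=A_t(g)+a_t,\qquad |a_t|\le c_0h^2 .
\end{equation}
Here $c_0$ is a fixed constant, small enough that the areas determine a unique nearby shape for each simplex. We measure the \emph{mismatch} and the \emph{residual} by
\begin{equation}
\eta=\Big(h^4\sum_t|a_t/h^2|^2\Big)^{1/2},\qquad \rho=h^4\sum_{t\ {\rm internal}}|\epsilon_t(A)| .
\end{equation}
Up to constants, these are the root mean square relative error of the areas and the mean absolute deficit angle.

All constants below are independent of $h$ and $a$. They are uniform over uniformly positive metrics with bounded derivatives. This allows the reference metric to depend on $h$: we say that configurations \emph{converge to $g$ with mismatch $\eta$} if they have mismatch $\eta$ with respect to metrics $g_h$ that tend to $g$ with all derivatives.

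\subsection{The deficit angles of a smooth metric}

The facts derived here are variants of results of Regge \cite{Regge} and of Cheeger, M\"uller and Schrader \cite{CMS}, from whom we also take the device of averaging at the scale $\sqrt h$. See also \cite{Christiansen}.

Fix a constant metric $\bar g$. Let $u$ be a symmetric tensor field, constant on each simplex, with $u(\ell,\ell)$ single valued for each edge vector $\ell$. Call $\epsilon'_t(u)$ the first-order deficit angle of $\bar g+u$, and $R'(u)$ the linearized Riemann tensor. As distributions in the interior,
\begin{equation}
R'_{\mu\nu\rho\sigma}(u)=\sum_t\epsilon'_t(u)\,n^t_{\mu\nu}n^t_{\rho\sigma}\,\delta_t ,
\label{distr}
\end{equation}
where $n^t$ is the unit normal 2-form and $\delta_t$ the surface measure of $t$.

To see this, note that the jump of $u$ across a tetrahedron vanishes on tangent vectors. There $u$ is the Lie derivative of $\bar g$ along a continuous piecewise affine vector field, so $R'(u)=0$. Near an interior point of $t$, $R'(u)$ is supported on $t$, constant along it, and homogeneous of degree $-2$. It is thus a constant curvature tensor times $\delta_t$, and the Bianchi identity makes this tensor proportional to $n^t\otimes n^t$. The coefficient is the integrated linearized Gauss curvature of the transverse plane, which is $\epsilon'_t(u)$. Edges and vertices add nothing, because a distribution supported at a point in three or four dimensions cannot have degree $-2$.

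For a smooth symmetric tensor $\gamma$, let $\Pi\gamma$ be the field of the above type whose value on each edge is the mean of $\gamma(\ell,\ell)$ along it. If $\gamma$ is the Lie derivative of $\bar g$ along $\xi$, then $\Pi\gamma$ is the change of lengths produced by moving the vertices by $\xi$, and $\epsilon'_t(\Pi\gamma)=0$. This applies to every $\gamma$ that is affine in the coordinates. Given a curvature tensor $R$, define
\begin{equation}
\hat\epsilon_t(\bar g,R)=\epsilon'_t(\Pi\gamma),\qquad \gamma_{\mu\nu}(y)=-\tfrac13R_{\mu\alpha\nu\beta}(y-x)^\alpha(y-x)^\beta .
\label{gamma}
\end{equation}
We have $R'(\gamma)=R$. A change of $x$ alters $\gamma$ by an affine field, so $\hat\epsilon_t$ does not depend on $x$. It is $O(h^2)$, linear in $R$ and smooth in $\bar g$.

Now return to $g$. Let $x_t$ be the barycenter of $t$, and write the vertices of the simplices around $t$ as $x_t+hy_a$. At fixed $y_a$, the squared distances divided by $h^2$ are smooth in $h$, also at $h=0$, and in any parameter on which $g$ depends smoothly. In normal coordinates at $x_t$ the vertices are $hz_a$, with $z_a=y_a+O(h)$, and
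\begin{equation}
h^{-2}d_{ab}^2=|z_a-z_b|^2-\tfrac{h^2}3R(z_a,z_b,z_a,z_b)+O(h^3).
\end{equation}
The first term describes a flat geometry, and the second is $\Pi\gamma$ up to $O(h^3)$. Therefore
\begin{equation}
\epsilon_t(g)=\hat\epsilon_t\big(g(x_t),R(x_t)\big)+O(h^3),\qquad \frac{d}{ds}\epsilon_t(g+s\kappa)=O(h^2)
\label{local}
\end{equation}
for any smooth symmetric tensor $\kappa$.

Next, let $\phi^{\mu\nu\rho\sigma}$ be smooth with compact support in $\Omega$, and consider the sum $\sum_t\epsilon_t(g)A_t(g)\,\phi(x_t)\cdot n^tn^t$. Insert a partition of unity $\chi_i$ at the scale $r=\sqrt h$, centered at points $x_i$. In the $i$-th piece, freezing $g$, $R$ and $\phi$ at $x_i$ costs $O(r)\,r^4$, by (\ref{local}). Replacing $A_t\chi_i(x_t)$ by $\int_t\chi_i$ costs $O(h/r)\,r^4$. By (\ref{distr}), what remains is $R'(\Pi\gamma_i)$ tested against $\chi_i\phi(x_i)$, where $\gamma_i$ is (\ref{gamma}) centered at $x_i$. Since $\Pi$ is bounded and exact on constants, $|\Pi\gamma_i-\gamma_i|\le Chr$ on the support of $\chi_i$. Two integrations by parts show that replacing $R'(\Pi\gamma_i)$ by $R'(\gamma_i)=R(x_i)$ costs $O(h/r)\,r^4$. There are $O(r^{-4})$ pieces, and we obtain the following.

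\begin{lemma}
On a regular family, (\ref{local}) holds and
\begin{equation}
\sum_t\epsilon_t(g)A_t(g)\,\phi^{\mu\nu\rho\sigma}(x_t)\,n^t_{\mu\nu}n^t_{\rho\sigma}=\int\phi^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}\,dV+O(\sqrt h).
\label{mean}
\end{equation}
\end{lemma}

\section{Joining many 4-simplices}

\subsection{Arbitrary triangulations: the Einstein equations}
\label{sec:nec}

Consider a configuration $A=A(g)+a$ and a smooth symmetric tensor $\kappa$ with compact support in $\Omega$. We test the deficit angles against the variation of the areas induced by $\kappa$,
\begin{equation}
v_t=\frac{d}{ds}A_t(g+s\kappa)\Big|_{s=0}=\tfrac12A_t(g)\,\tr_t\kappa(x_t)+O(h^3),
\end{equation}
where $\tr_t$ is the trace along $t$. For small $h$, all triangles that share a simplex with the support of $v$ are internal. The Einstein tensor formed from $n^t\otimes n^t$ is minus the projector on $t$. Hence (\ref{mean}) gives
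\begin{equation}
\sum_tv_t\,\epsilon_t(g)=-\frac12\int G^{\mu\nu}\kappa_{\mu\nu}\,dV+O(\sqrt h).
\label{einstein}
\end{equation}

The angles are homogeneous of degree zero in the areas, so $M=O(h^{-2})$ at $A(g)$, and
\begin{equation}
\epsilon_t(A)=\epsilon_t(g)+(Ma)_t+O\Big(h^{-4}\sum_{t'\sim t}|a_{t'}|^2\Big),
\label{taylor}
\end{equation}
where $t'$ runs over the triangles sharing a simplex with $t$. A mismatch of order $h^2$ already makes the linear term as large as $\epsilon_t(g)$, so it can cancel the curvature triangle by triangle.

The linear term is small, however, when summed against $v$. The symmetry of $M$ gives $v\cdot Ma=a\cdot Mv$. By the chain rule and (\ref{local}),
\begin{equation}
(Mv)_t=\frac{d}{ds}\epsilon_t(g+s\kappa)\Big|_{s=0}=O(h^2).
\label{key}
\end{equation}
The Cauchy-Schwarz inequality then gives $|v\cdot Ma|\le Ch^2\sum_t|a_t|\le C\eta$.

Now sum (\ref{taylor}) against $v$. The left side is at most $C\rho/h^2$ and the remainder is at most $C\eta^2/h^2$. Since $\eta\le h^2+\eta^2/h^2$, equation (\ref{einstein}) yields (\ref{bound1}) below. If instead we take absolute values in (\ref{taylor}), we find $h^4\sum_t|\epsilon_t(g)|\le\rho+C\eta$, and (\ref{mean}) yields (\ref{bound2}).

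\begin{theorem}\label{necessity}
On any regular family of triangulations, for all smooth $\kappa$ and $\phi$ with compact support in $\Omega$ and all small $h$,
\begin{eqnarray}
\Big|\int G^{\mu\nu}\kappa_{\mu\nu}\,dV\Big|&\le&C_\kappa\Big(\sqrt h+\frac{\eta^2+\rho}{h^2}\Big),\label{bound1}\\
\Big|\int R_{\mu\nu\rho\sigma}\phi^{\mu\nu\rho\sigma}\,dV\Big|&\le&C_\phi\Big(\sqrt h+\frac{\eta+\rho}{h^2}\Big).\label{bound2}
\end{eqnarray}
In particular, let solutions of (\ref{flat}), or just configurations with $\rho=o(h^2)$, converge to $g$. If the mismatch is $o(h)$, then $g$ is Ricci-flat. If it is $o(h^2)$, then $g$ is flat.
\end{theorem}

The last sentence is a continuum form of the observation of \cite{MR}. The mismatch enters (\ref{bound2}) linearly and (\ref{bound1}) quadratically. This leaves a range $h^2\lesssim\eta\ll h$ in which Ricci curvature is excluded and Weyl curvature is not. We now show that curved limits do occur in this range.

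\subsection{A periodic triangulation: the mass matrix}

Consider five vectors $e_0,\dots,e_4$ that span $\mathbb R^4$ and sum to zero. Let $\Delta$ be the triangulation of the lattice they generate whose simplices are the closed paths using each $e_i$ once. Combinatorially this is the standard triangulation of the hypercubic lattice \cite{RW}, on which the area action is singular for the cubic metric \cite{D21}. We use instead the metric
\begin{equation}
g_0(e_i,e_j)=5\delta_{ij}-1,
\end{equation}
which is invariant under all permutations of the $e_i$. Up to translations there are 24 simplices, one for each cyclic order of the five labels. There are 50 triangles, one for each cyclically ordered partition of the labels into three blocks. We compute the restriction $\bar M$ of $M$ to translation invariant perturbations.

Start from one simplex, with vertices $a\in\mathbb Z_5$ numbered along the path. The edge $(a-2,a+2)$ has squared length 4 and the edge $(a-1,a+1)$ has squared length 6. Call $s_a$ and $d_a$ the variations of these squared lengths. The triangles $X_a=(a-1,a,a+1)$ and $Y_a=(a-2,a,a+2)$ have squared areas $15/4$ and $5$, and $12V=5\sqrt5/2$. Set
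\begin{equation}
\alpha_t=\delta(4A_t^2),\qquad \beta_t=60\sqrt5\;\delta\theta_t/A_t ,
\end{equation}
and abbreviate $s_{a\pm2}=s_{a+2}+s_{a-2}$, and so on. Heron's formula gives
\begin{equation}
\alpha^X_a=3s_{a\pm2}+d_a,\qquad \alpha^Y_a=4s_a+2d_{a\pm1}.
\label{heron}
\end{equation}
On the Fourier mode $\omega^a$, with $\omega^5=1$, this map has determinant $6(\omega+\bar\omega)(\omega^2+\bar\omega^2)-4$, which is $20$ or $-10$. Thus the rescaled triangulations $h\Delta$ form a regular family for metrics near $g_0$.

In (\ref{dtheta}) we have $Q=C/5$, with $C_{ab}=2\delta_{ab}-\delta_{a,b+1}-\delta_{a,b-1}$. If $\Lambda_{ab}$ is the variation of the squared length of the edge $ab$, the metric varies by $-\frac12\sum_{ab}\Lambda_{ab}\,d\lambda_a\otimes d\lambda_b$. Hence $\delta Q=W/50$, with $W=C\Lambda C$, and
\begin{eqnarray}
\beta^X_a&=&4W_{a-2,a+2}+W_{a-2,a-2}+W_{a+2,a+2}=12s_a+4d_a-6d_{a\pm2},\nonumber\\
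\beta^Y_a&=&3W_{a-1,a+1}=3s_a-6s_{a\pm2}+12d_a+3d_{a\pm1}-6d_{a\pm2}.
\end{eqnarray}
In terms of areas, as one verifies by inserting (\ref{heron}),
\begin{eqnarray}
\beta^X_a&=&4\alpha^X_a+3\alpha^Y_a-3\alpha^Y_{a\pm2},\nonumber\\
\beta^Y_a&=&3\alpha^X_a-3\alpha^X_{a\pm2}+\tfrac{21}4\alpha^Y_a+\tfrac94\alpha^Y_{a\pm1}-\tfrac{15}4\alpha^Y_{a\pm2}.
\label{onesimplex}
\end{eqnarray}

Now let $\alpha$ be translation invariant, and let $i,j,k,l,m$ be the five labels in some order. Write $x(i,j)$ for the value of $\alpha$ on the triangle $(i|j|klm)$, and $y(mi,jk)$ for its value on $(mi|jk|l)$. The first triangle lies in six simplices, given by the permutations of $k,l,m$. The second lies in four, given by $m\leftrightarrow i$ and $j\leftrightarrow k$. Denote these sums by $\sum_6$ and $\sum_4$. The quantities $(B\alpha)_t=\sum_{\sigma\supset t}\beta^\sigma_t$ are
\begin{eqnarray}
(B\alpha)(i,j)&=&24\,x(i,j)+3\,(Ty)(i,j),\nonumber\\
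(B\alpha)(mi,jk)&=&21\,y(mi,jk)+3\Sigma_1+\tfrac94\Sigma_2-\tfrac{15}4\Sigma_3,
\label{B}
\end{eqnarray}
where
\begin{align}
Ty&=\textstyle\sum_6\,[y(mi,jk)-y(jk,lm)-y(kl,mi)],&
\Sigma_1&=\textstyle\sum_4\,[x(i,j)-x(k,l)-x(l,m)],\nonumber\\
\Sigma_2&=\textstyle\sum_4\,[y(ij,kl)+y(lm,ij)],&
\Sigma_3&=\textstyle\sum_4\,[y(jk,lm)+y(kl,mi)].
\end{align}
The matrix $B$ is symmetric, and $\delta A\cdot\bar M\,\delta A=-\alpha\cdot B\alpha/(480\sqrt5)$.

The $x$ block of $B$ is positive. We eliminate it by setting $x=-Ty/8$, which leaves an operator on the 30 functions $y(I,J)$ of two disjoint pairs. Under the permutation group, the symmetric functions decompose as $[5]+[4,1]+[3,2]+[2,2,1]$ and the antisymmetric ones as $[4,1]+[3,2]+[3,1,1]$. Each $\Sigma$ commutes with permutations and with $I\leftrightarrow J$, so it acts as a number on each of these seven spaces.

Table \ref{table} lists the numbers. The first six rows follow by substitution, using $f_{kl}+f_{lm}+f_{mk}=f_{ij}$ and $w(I,J)=w(J,l)=w(l,I)$, where $l$ is the label outside $I$ and $J$. The last row follows from the traces. Those of $\Sigma_2$ and $\Sigma_3$ vanish. That of $\Sigma_1=-T^{\sf T}T/8$ is $-75$, because each of the 20 rows of $T$ has six entries $1$ and six entries $-2$.

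\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|ccc|c|}
\hline
$y(I,J)$ & dimension & $x(i,j)$ & $\Sigma_1$ & $\Sigma_2$ & $\Sigma_3$ & eigenvalue\\
\hline
$1$ & 1 & $3/4$ & $-3$ & $8$ & $8$ & $0$\\
$u(I)+u(J)$ & 4 & $-u_i-u_j$ & $-8$ & $-2$ & $-2$ & $0$\\
$f_I+f_J$ & 5 & $f_{ij}/2$ & $-1/2$ & $-2$ & $4$ & $0$\\
$u(I)-u(J)$ & 4 & $3(u_j-u_i)/2$ & $-6$ & $2$ & $-6$ & $30$\\
$f_I-f_J$ & 5 & $0$ & $0$ & $-4$ & $0$ & $12$\\
$w(I,J)$ & 6 & $3w_{ij}/4$ & $-9/4$ & $2$ & $4$ & $15/4$\\
$[2,2,1]$ & 5 & $0$ & $0$ & $2$ & $-4$ & $81/2$\\
\hline
\end{tabular}
\caption{\label{table} Spectrum of (\ref{B}) after eliminating $x$. Here $\sum_iu_i=0$, $f_{ij}$ is symmetric, $w_{ij}$ is antisymmetric, and $\sum_{j\ne i}f_{ij}=\sum_jw_{ij}=0$. In $u(I)$ and $w(I,J)$ the indices are summed over the sets shown.}
\end{center}
\end{table}

Thus $B$ is positive semidefinite with a ten-dimensional kernel. Constant variations of the metric preserve flatness, and give ten independent null vectors at every constant metric near $g_0$. The other 40 eigenvalues keep their sign by continuity.

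\begin{lemma}\label{mass}
For every constant metric $\bar g$ near $g_0$, the matrix $\bar M(\bar g)$ is negative semidefinite. Its kernel consists exactly of the area variations induced by constant variations of $\bar g$.
\end{lemma}

\subsection{Arbitrary Ricci-flat metrics: approximate solutions}
\label{sec:suf}

Consider a Ricci-flat metric $g$. Around any point we can choose coordinates in which $g$ stays close to $g_0$. On $h\Delta$, for a triangle $t$ in the translation class $c$, set
\begin{equation}
a_t=h^4b_c(x_t)+h^5b'_c(x_t),
\end{equation}
with $b$ and $b'$ smooth. Then $\epsilon_t(A)=F_c(x_t,h)$, where $F_c$ is smooth in $x$ and $h$, also for $h\le0$. By (\ref{local}) and (\ref{taylor}),
\begin{equation}
F(x,h)=h^2\big[\hat\epsilon(x)+\bar M(g(x))\,b(x)\big]+O(h^3),
\label{second}
\end{equation}
where $\hat\epsilon(x)\in\mathbb R^{50}$ is $\hat\epsilon_t(g(x),R(x))$ evaluated on the unit lattice.

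Up to $O(h)$, the left side of (\ref{einstein}) is now a Riemann sum for the scalar product of $\hat\epsilon(x)$ with the area variation induced by the constant tensor $\kappa(x)$. Its limit vanishes for all $\kappa$, because $G^{\mu\nu}=0$. By Lemma \ref{mass}, $\hat\epsilon(x)$ is orthogonal to the kernel of $\bar M(g(x))$ at every point. We can therefore cancel the bracket in (\ref{second}) with $b=-\bar M^{-1}\hat\epsilon$. The inverse is taken on the orthogonal complement of the kernel, and is smooth in $x$ because the rank is constant.

For the next order, use the inversion $y\to-y$. It preserves $\Delta$ and every constant metric, and maps a class $c$ to a class $\bar c$. It commutes with $\bar M$. The kernel of $\bar M$ and the vector $\hat\epsilon$ are even under it, and hence so is $b$. For $b'=0$ it follows that $F_{\bar c}(x,h)=F_c(x,-h)$. The coefficient $F^{(3)}$ of $h^3$ is then odd, so it is orthogonal to the kernel, and $b'=-\bar M^{-1}F^{(3)}$ cancels it. Together with Theorem \ref{necessity}, this proves the following.

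\begin{theorem}\label{sufficiency}
Every point of a Ricci-flat Riemannian 4-manifold has a neighborhood that carries, for all small $h$, area configurations with
\begin{equation}
|a_t|\le Ch^4,\qquad|\epsilon_t(A)|\le Ch^4 .
\end{equation}
Consequently, a smooth metric is Ricci-flat if and only if it is locally a limit of area configurations on regular triangulations with mismatch $o(h)$ and residual $o(h^2)$.
\end{theorem}

The ten Einstein equations are the solvability conditions of the fifty flatness equations of a cell. The other forty equations fix the mismatch in terms of the Weyl tensor.

\subsection{Kasner metrics: exact solutions}

Removing the residual altogether meets a known obstacle. Vertex displacements are gauge transformations only around flat metric configurations. Elsewhere the lapse and shift must be determined by nearly degenerate equations \cite{GP,BD,ADH18}, like the time step of the integrators of \cite{KMO}. We solve these equations for spatially homogeneous configurations. For length Regge calculus, such configurations were studied numerically in \cite{GM}.

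\emph{Reduction to one slab.} Choose coordinates $(\tau,x^1,x^2,x^3)$ in which $e_1,e_2,e_3$ are the spatial unit vectors and $e_{0,4}=(\pm1,-\frac12,-\frac12,-\frac12)$. Then $g_0=N_0^2d\tau^2+q_0$, with $N_0^2=5/2$. Each simplex lies in a slab $n\le\tau\le n+1$. The reflection $\tau\to-\tau$ exchanges $e_0$ and $e_4$, so it preserves $\Delta$. So does its product with the inversion, which is $x\to-x$.

Call a configuration \emph{homogeneous} if it is invariant under spatial lattice translations and under $x\to-x$. Its deficit angles are invariant too. It therefore solves (\ref{flat}) as soon as the action per spatial cell is stationary under homogeneous variations.

A slice $\tau=n$ has six classes of triangles under this group, with normals $\nu=dx^i$ and $\nu=dx^i-dx^j$. In a constant spatial metric $q$ their areas obey $4A^2=\det q\;q^{-1}(\nu,\nu)$. These six numbers are local coordinates on the space of such metrics, so the areas of a slice are equivalent to a metric $q_n$.

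Let $S(q,q',\mathbf y)$ be the action (\ref{action}) of one slab per spatial cell. Here $q$ and $q'$ describe its two boundaries and $\mathbf y$ lists its internal squared areas. Put $\bar q=(q+q')/2$ and $D=q'-q$. Let $\mathbf y_0(\bar q,N)$ be the values of $\mathbf y$ in the flat metric $N^2d\tau^2+\bar q$. At $D=0$ and $\mathbf y=\mathbf y_0$, both $S$ and $dS$ vanish.

The Hessian of $S$ in $\mathbf y$ is the restriction of $\bar M$ to homogeneous perturbations that fix the slices. Since $\bar M$ is \emph{semidefinite}, a null vector of this restriction is a null vector of $\bar M$. By Lemma \ref{mass} it is a constant variation of the metric. It has $\delta q=0$, and the symmetry $x\to-x$ excludes a shift. The kernel is thus spanned by $\partial_N\mathbf y_0$.

Write $\mathbf y=\mathbf y_0(\bar q,N)+\mathbf u$, with $\mathbf u$ orthogonal to $\partial_N\mathbf y_0(q_0,N_0)$. The implicit function theorem solves $\partial S/\partial\mathbf u=0$ for $\mathbf u$, and leaves an analytic function $L(q,q',N)$ near $(q_0,q_0,N_0)$. The flatness equation becomes, exactly,
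\begin{equation}
\partial_NL(q_n,q_{n+1},N_n)=0,\qquad \partial_{q'}L(q_{n-1},q_n,N_{n-1})+\partial_qL(q_n,q_{n+1},N_n)=0 .
\label{reduced}
\end{equation}

\emph{Three properties of $L$.} First, $L$ is even in $D$. Indeed, the reflection that exchanges the two boundaries of the slab fixes $\mathbf y_0$ and preserves the space of the $\mathbf u$.

Second, with traces taken with $\bar q$,
\begin{equation}
L=\frac{\sqrt{\det\bar q}}{8N}\big[(\tr D)^2-\tr D^2\big]+O(D^4).
\label{ADM}
\end{equation}
To prove this, take $\gamma=(\tau-\frac12)D$ in the slab $0\le\tau\le1$. It is the Lie derivative of the flat metric along
\begin{equation}
\xi^i=\tfrac12(\tau-\tfrac12)(\bar q^{-1}Dx)^i,\qquad \xi^\tau=-D_{ij}x^ix^j/4N^2 .
\end{equation}
So $\Pi\gamma$ has no internal deficit angles at first order. It is homogeneous and has the right boundary values. It is odd under the reflection, hence orthogonal to $\partial_N\mathbf y_0$. It therefore gives the linear term of $\mathbf u$.

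To first order, the upper boundary is then the graph of the piecewise affine interpolant of $N\xi^\tau$. The Hessian of this interpolant is $-\sum_t\psi_t\,\nu_t\otimes\nu_t\,\delta_t$, where $\psi_t$ are the exterior angles and $\nu_t$ the unit normals within the slice. The interpolant differs from $N\xi^\tau$ by a periodic function, so the two Hessians have the same mean. Summing over one cell,
\begin{equation}
\sum_t\psi_tA_t\,\nu_t\otimes\nu_t=\sqrt{\det\bar q}\;\frac{D}{2N}+O(D^2).
\end{equation}
A variation of $q'$ changes these areas by $\delta A_t=\frac12A_t[\tr\,\delta q'-\delta q'(\nu_t,\nu_t)]$, and changes $L$ by $\sum_t\psi_t\,\delta A_t+O(D^2)$. This gives the quadratic term in (\ref{ADM}). The cubic term is absent because $L$ is even.

Third, every Taylor coefficient of $L$ in $D$ is $V_0$ times a rational function of $\bar q$ and $N^2$, where $V_0=N\sqrt{\det\bar q}/24$ is the volume of each flat simplex. Call a power series in $(D,\mathbf u)$ rational if its coefficients are rational in $\bar q$ and $N^2$. The squared lengths of a simplex are rational, since they come from inverting a polynomial map. So are $Q_{ab}$, $V/V_0$ and $A_t/A_t^0$, where the superscript marks flat values. By (\ref{dtheta}), $\theta_t-\theta_t^0$ is $V_0/A_t^0$ times a rational series. Thus $S=-\sum_\sigma\sum_tA_t(\theta_t-\theta_t^0)$ is $V_0$ times a rational series. Solving for $\mathbf u$ order by order preserves this property.

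\emph{Hamiltonian form.} The quadratic form in (\ref{ADM}) is nondegenerate. Let $\mathcal H(\bar q,\pi,N)=\pi\cdot D-L$ be the Legendre transform of $L$ in $D$. Put $z=(q,P)$ and
\begin{equation}
H(z,N,h)=h^{-2}\mathcal H(q,hP,N)=NE(z)+O(h^2),\qquad E=\frac{(\tr\,qP)^2-2\,\tr(qPqP)}{\sqrt{\det q}} .
\end{equation}
The function $H$ is analytic and even in $h$. By the first and third properties, its Taylor coefficients in $h$ are odd rational functions of $N$. The function $E$ is the Hamiltonian constraint of general relativity for the metrics $N(\tau)^2d\tau^2+q(\tau)$.

Define momenta by $hP=-\partial_qL$ and $hP'=\partial_{q'}L$. Then $\pi=h(P+P')/2$ and $h(P'-P)=-\partial_{\bar q}\mathcal H$. A slab therefore maps $z$ to $z'=\Phi_{N,h}(z)$, defined by
\begin{equation}
z'-z=h\,X_H\Big(\frac{z+z'}2\Big),
\label{midpoint}
\end{equation}
where $X_H$ is the Hamiltonian vector field of $H$. Equations (\ref{reduced}) read $z_{n+1}=\Phi_{N_n,h}(z_n)$ and $c(z_n,N_n,h)=0$, with
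\begin{equation}
c(z,N,h)=(\partial_NH)\Big(\frac{z+z'}2,N,h\Big)=E(z)+O(h).
\end{equation}
Since $\Phi_{N,-h}=\Phi_{N,h}^{-1}$, the same constraint written at the end of the step is $c^+(z')=c(z',N,-h)$. From $dL=hP'dq'-hP\,dq-h^2c\,dN$ we get $dP'\wedge dq'-dP\wedge dq=h\,dc\wedge dN$. Contracting with $\partial_N$ at fixed $z$ gives
\begin{equation}
\partial_N\Phi_{N,h}(z)=h\,X_{c^+}(z').
\label{flow}
\end{equation}

\emph{The equation for the lapse.} Points of the surface $E=0$ can be written as
\begin{equation}
q=K^{\sf T}K,\qquad P=r\,K^{-1}{\rm diag}(1-p_i)\,(K^{-1})^{\sf T},\qquad \sum_ip_i=\sum_ip_i^2=1 .
\label{circle}
\end{equation}
We work near the set where $q$ is close to $q_0$, $r$ is close to 1, and $p$ is anywhere on this circle. There $\tr\,qP>0$, and we can use as coordinates $E$ and $\zeta=(q,\mbox{trace-free part of }P)$. The constraint $c=0$ is solved by an analytic function
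\begin{equation}
E=f(\zeta,N,h)=\sum_{j\ge1}h^jf_j(\zeta,N).
\end{equation}
The point $z_{n+1}$ must satisfy the constraints of both adjacent slabs. So the new lapse must solve
\begin{equation}
f(\zeta_{n+1},N_{n+1},h)=f(\zeta_{n+1},N_n,-h).
\label{lapse}
\end{equation}

We can solve this equation without computing $f$. The formal series $hH$ and $\partial_NH$ have coefficients rational in $N$, and are invariant under $(N,h)\to(-N,-h)$. Solving order by order, the same holds for $\Phi$, $c$ and $f$. Thus $f_j$ is rational in $N$ with parity $(-1)^j$. In particular, if $j$ is odd and $f_j$ does not depend on $N$, then $f_j=0$.

If no $f_j$ depends on $N$, then $f$ is even in $h$ and $N_{n+1}=N_n$ solves (\ref{lapse}). Otherwise, let $f_m$ be the first coefficient that depends on $N$. We claim that $m$ is even.

The function $\tilde E=E-\sum_{j<m}h^jf_j$ is independent of $N$ and even in $h$. Let $z$ be the point with coordinate $\zeta$ on $\tilde E=0$, and put $\mu=\tilde E(\Phi_{N,h}z)$. The difference $\tilde E\circ\Phi-\tilde E$ is $O(h)$ together with its $z$ derivatives. It therefore changes by $O(h^{m+1})$ if we move $z$ by $O(h^m)$ onto the surface $c=0$. Since $\Phi$ maps this surface to $c^+=0$,
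\begin{equation}
\mu=h^m\big[(-1)^m-1\big]f_m(\zeta,N)+O(h^{m+1}).
\label{mu}
\end{equation}
On the other hand, $c^+=U\tilde E+O(h^m)$ with $U$ analytic. By (\ref{flow}),
\begin{equation}
\partial_N\mu=h\{\tilde E,c^+\}(z')=h\,\mu\,\{\tilde E,U\}(z')+O(h^{m+1})=O(h^{m+1}).
\end{equation}
All functions are analytic, so we may differentiate (\ref{mu}) in $N$. We find $[(-1)^m-1]\,\partial_Nf_m=0$, which proves the claim.

Dividing (\ref{lapse}) by $h^m$ now gives the analytic equation
\begin{equation}
f_m(\zeta_{n+1},N_{n+1})-f_m(\zeta_{n+1},N_n)+O(h)=0 .
\end{equation}
Wherever $\partial_Nf_m\ne0$, it has an analytic solution $N_{n+1}=N_n+O(h)$. By the definition of $m$, there are $K$, $r$, $p$ and $N$ at which $\partial_Nf_m\neq0$. Keeping $K$, $r$ and $N$ fixed, $\partial_Nf_m$ is a nonzero analytic function on the circle (\ref{circle}). It vanishes for finitely many $p$ only, and we take any other $p$ as initial datum.

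\emph{Convergence.} In both cases $w_n=(\zeta_n,N_n)$ obeys a recursion $w_{n+1}=w_n+h\mathcal F(w_n,h)$ with $\mathcal F$ analytic. This is a one-step method for $\dot w=\mathcal F(w,0)$. The standard error expansion (\cite{HNW}, Section II.8) gives $w_n=w(nh)+h\,w^{(1)}(nh)+O(h^2)$ for $0\le nh\le\tau_1$, with $w$ and $w^{(1)}$ smooth and $\tau_1>0$ independent of $h$. By (\ref{midpoint}), the limit obeys $\dot z=NX_E$ and $E=0$. These are the vacuum Einstein equations for $g=N^2d\tau^2+q$. With the data (\ref{circle}), their solution is a portion of the Kasner metric with exponents $p_i$.

Finally, rescale the lattice by $h$ and the areas by $h^2$, which changes no angle. The error expansion provides metrics $g_h=N_h^2d\tau^2+q_h$, tending smoothly to $g$, with
\begin{equation}
q_h(nh)=q_n+O(h^2),\qquad N_h\big((n+\tfrac12)h\big)=N_n+O(h^2).
\end{equation}
The squared geodesic length of an edge $\ell$ equals $g_h(\ell,\ell)$ at its midpoint, up to a relative error $O(h^2)$. To this accuracy the lengths in a slab are those of the flat metric $N_n^2d\tau^2+\bar q$ plus $\Pi\gamma$. The areas of the exact solution agree with those of the same geometry up to $O(D^2)=O(h^2)$, because $\Pi\gamma$ gives the linear term of $\mathbf u$. We have proved the following.

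\begin{theorem}\label{exact}
For all but finitely many triples with $\sum_ip_i=\sum_ip_i^2=1$, the Kasner metric
\begin{equation}
ds^2+s^{2p_1}dx_1^2+s^{2p_2}dx_2^2+s^{2p_3}dx_3^2
\end{equation}
is, on some interval of $s$, a limit with mismatch $O(h^2)$ of real area configurations on $h\Delta$ in which every internal deficit angle is exactly zero.
\end{theorem}

These metrics are curved unless $p$ is a permutation of $(1,0,0)$. By (\ref{bound2}), the order $h^2$ of the mismatch cannot then be improved. The solutions are spatially periodic, so they also live on finite triangulations of $T^3\times[0,1]$. The theorem concerns the curvature of the limit metric. It says nothing about the regularized curvature of the discontinuous metric at finite $h$, which is the subject of \cite{Neiman}.

\subsection{Weakly imposed shape matching}

The newer models impose the matching of shapes weakly. Effective spinfoams \cite{ADH20} do so with a Gaussian factor for each internal tetrahedron $\mathcal T$. The action becomes
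\begin{equation}
\tilde S=S+i\Gamma,\qquad \Gamma=\sum_{\mathcal T}\Gamma_{\mathcal T},
\end{equation}
and its stationary points are in general complex. We assume that each $\Gamma_{\mathcal T}$ is one of finitely many analytic functions of the areas of the two adjacent simplices. We take these functions homogeneous of degree one, non-negative for real areas, and zero when the two shapes of $\mathcal T$ agree. On $\Delta$ we take $\Gamma$ invariant under translations and the inversion.

Put $\tilde\epsilon_t=\partial\tilde S/\partial A_t$. Regge geometries are minima of $\Gamma$, so $\tilde\epsilon_t=\epsilon_t$ on all of them. Moreover $\tilde\epsilon_t$ is local, analytic and homogeneous of degree zero, and its Jacobian is symmetric. These are the only properties used in Section \ref{sec:nec}, in particular in (\ref{key}).

In Section \ref{sec:suf}, $\bar M$ is replaced by $\bar M+i\bar\Gamma''$. The matrix $\bar\Gamma''$ is real and positive semidefinite, and annihilates constant variations of the metric. Suppose $(\bar M+i\bar\Gamma'')b=0$. The imaginary part of the product with the complex conjugate of $b$ gives $\bar\Gamma''b=0$, and hence $\bar Mb=0$. The kernel is thus unchanged, and the matrix is invertible on its orthogonal complement. The rest of the argument is the same.

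\begin{theorem}\label{weak}
Theorems \ref{necessity} and \ref{sufficiency} hold with $\epsilon_t$ replaced by $\tilde\epsilon_t$ and with complex $a_t$, for any fixed $\Gamma$ as above.
\end{theorem}

In particular, the Immirzi parameter, which sets the strength of $\Gamma$, need not be small.

\section{Conclusions}

We have studied the flatness equation under refinement, without linearizing it. The outcome is the following.

\begin{enumerate}
\item Vanishing deficit angles imply the nonlinear vacuum Einstein equations for any smooth metric approached with mismatch $o(h)$, on any regular family of triangulations. (Theorem \ref{necessity}.)

\item They imply flatness under the stronger assumption that the mismatch is $o(h^2)$, and this threshold is sharp. (Theorems \ref{necessity} and \ref{exact}.)

\item If the equation is required up to a residual $o(h^2)$, its local smooth limits with mismatch $o(h)$ are exactly the Ricci-flat metrics. (Theorem \ref{sufficiency}.)

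\item The Regge term of the Barrett-Crane amplitude has real stationary points that converge to curved vacuum metrics. The suppression found in \cite{MR} for two vertices therefore does not extend to fine triangulations, and no constraint among the areas is needed to obtain curvature. (Theorem \ref{exact}.)

\item Imposing shape matching weakly does not change the continuum equations. (Theorem \ref{weak}.)
\end{enumerate}

Several questions are left open. We have exact solutions only in the homogeneous case, and for a general Ricci-flat metric a residual $O(h^4)$ remains. We do not know which limits arise when the mismatch is of order $h$ or larger. We have not compared the weight of our stationary points with that of such configurations, or with that of the degenerate and oppositely oriented terms of the vertex. Nor have we treated the Lorentzian signature, or shown that the EPRL amplitude reduces to the form assumed in Theorem \ref{weak}.

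\end{document}
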